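\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title[Uniqueness of discontinuous viscosity solutions]{Uniqueness of discontinuous viscosity solutions of one-dimensional Hamilton-Jacobi equations: arbitrary Hamiltonians and optimal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

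\begin{document}

\begin{abstract}
We study the Cauchy problem for $u_t+H(u_x)=0$ on the real line. We show that the discontinuous viscosity solution is unique for every continuous Hamiltonian and every initial function with one-sided limits at each point, under a mild condition at infinity which is not needed if $H$ is uniformly continuous. This covers all data of bounded variation, with no assumption of convexity, growth or smoothness on $H$. For bounded Hamiltonians we treat all locally bounded data. Uniqueness holds for every bounded, uniformly continuous $H$ if and only if the initial function is continuous almost everywhere and at no point does one of its two one-sided oscillation intervals lie in the interior of the other. This follows from a sharp bound on the distance between two solutions. Examples show that the criterion fails for unbounded Lipschitz Hamiltonians, and that in two space dimensions uniqueness fails for piecewise constant data.
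\end{abstract}

\maketitle

\section{Introduction}

Ishii \cite{I2} extended the viscosity solutions of Crandall and Lions \cite{CL} to discontinuous functions by testing their semicontinuous envelopes. In this class the comparison principle gives uniqueness only for continuous initial data, and for Hamiltonians depending on $x$ and $t$ a single jump can destroy uniqueness (\cite{BSS,GS}). One remedy is to change the notion of solution (\cite{BJ,GS}). Uniqueness in Ishii's sense is known under structural assumptions, such as convexity (\cite{CS}), or homogeneity together with a sign condition (\cite{BSS,Si}).

In this paper we consider the problem
$$
\begin{cases}
u_t+H(u_x)=0&\text{in }Q=\R\times(0,T)\\
u=u_0&\text{in }\R\times\{0\},
\end{cases}\leqno{(CP)}
$$
where $H\in C(\R)$, $u_0\in L^\infty_{\rm loc}(\R)$ and $0<T\le\infty$. Bertsch, Smarrazzo, Terracina and Tesei \cite[Theorem 3.4]{BSTT} proved uniqueness if $H$ is bounded and Lipschitz continuous and $u_0$ is piecewise continuous with finitely many jumps. They proposed infinitely many jumps, Hamiltonians with linear growth and several space dimensions as further problems. The later work \cite{BSTT2} keeps the same hypotheses. The related theory of measure-valued solutions of $v_t+H(v)_x=0$ in \cite{BSTT3,BSTT4} concerns finitely many Dirac masses and Lipschitz fluxes. We know of no stronger uniqueness result for $(CP)$ with general nonconvex $H$.

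To control the behaviour at infinity, we assume throughout that \emph{at least one} of the following conditions holds:
$$
H\text{ is uniformly continuous;}\leqno{(H_1)}
$$
$$
\begin{cases}
u_0\in L^\infty(\R)\text{, and }u_0(x)-\phi(x)\to0\text{ as }|x|\to\infty\\
\text{for some bounded, uniformly continuous function }\phi.
\end{cases}\leqno{(H_2)}
$$
Condition $(H_1)$ does not restrict $u_0$. Condition $(H_2)$ does not restrict $H$, and it holds for every function of bounded variation on $\R$.

Our first result (Theorem \ref{unique}) is that the solution of $(CP)$ is unique whenever $u_0$ is \emph{regulated}, that is, has one-sided limits at every point. The jumps may be dense, and $H$ may grow and oscillate arbitrarily.

The second result (Theorem \ref{bounded} and Corollary \ref{criterion}) identifies the data for which uniqueness holds for all Hamiltonians considered in \cite{BSTT}. On each side of a point $c$, the lower and upper limits of $u_0$ bound an interval. The data in question are the a.e.\ continuous functions for which neither interval is ever contained in the interior of the other. For instance, $\sin(1/x)$ has a unique solution, whereas $\chi_{\{x<0\}}\sin(1/x)$ in general does not. In fact the depth $\nu(u_0)$ of such inclusions is the optimal bound for the distance between two solutions.

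One would like this criterion to hold for unbounded $H$ too, and the result of \cite{BSTT} to hold in every dimension. Both statements are false (Theorem \ref{counter}). We do not characterize the non-regulated data with a unique solution when $H$ is unbounded, and we do not know whether $(H_2)$ can be weakened to boundedness of $u_0$.

The proofs compare the largest subsolution $U$ with the smallest supersolution $V$ (cf.\ \cite{BP,GS}). For regulated data there are three cases. If $H$ is at unbounded distance from all linear functions on a half-line, jumps of the corresponding sign disappear at once. We see this by counting sign changes, in the spirit of the lap number of \cite{M}; for the regularizing effect of superlinear fluxes see \cite{LP}. Then $U$ and $V$ can be compared after a translation in space. If $H$ has two different asymptotic slopes, a translation in time does the same, as in \cite{BSS}. In the remaining case $H$ is bounded up to a linear term. Here we use the barrier effect of jumps (\cite{E}), and the idea of \cite{BSTT} of keeping each barrier until it closes. The new point is that for bounded $H$ one-sided oscillations decay at an exactly known rate, and act as barriers while they last.

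\section{Semicontinuous envelopes}

As in \cite{BSTT}, envelopes are taken in the essential sense. If $z$ is locally essentially bounded on an open set $D$, we put, for $y\in\overline D$,
$$
z^*(y)=\lim_{r\to0^+}\ \esssup_{D\cap B_r(y)}z,\qquad z_*=-(-z)^*.
$$
Then $z^*$ is upper and $z_*$ is lower semicontinuous, and $z_*\le z\le z^*$ a.e. Hence $(z^*)^*=z^*$ and $(z_*)_*=z_*$. If $z$ is lower semicontinuous, then $z^*$ is its ordinary upper semicontinuous envelope; symmetrically for $z_*$. The further identity $(z_*)^*=z^*$, stated in \cite[Lemma 2.1]{BSTT}, fails for the characteristic function of a set with positive but not full measure in every ball. We use neither this identity nor the existence theorem derived from it.

Throughout the paper
$$
f=(u_0)^*,\qquad g=(u_0)_*,\qquad \CC=\{x\in\R\,|\,f(x)=g(x)\}.
$$
We say that $u_0$ is \emph{a.e.\ continuous} if $\R\setminus\CC$ is a null set. In that case $f_*=g$ and $g^*=f$. For $c\in\R$ let
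$$
L^\pm(c)=\esslimsup_{x\to c^\pm}u_0=\limsup_{x\to c^\pm}f,\qquad
l^\pm(c)=\essliminf_{x\to c^\pm}u_0=\liminf_{x\to c^\pm}g .
$$
Omitting the argument $c$ on the right, we define
$$
\nu_c=\max\big\{0,\ \min\{L^--L^+,\,l^+-l^-\},\ \min\{L^+-L^-,\,l^--l^+\}\big\},
$$
and $\nu(u_0)=\sup_c\nu_c$. Thus $\nu_c>0$ exactly when one of the intervals $[l^\pm,L^\pm]$ lies in the interior of the other.

We call $u_0$ \emph{regulated} if $L^\pm=l^\pm$ everywhere. By compactness, a regulated function is an $L^\infty$-limit of step functions on each bounded interval. It is a.e.\ continuous, and $\nu(u_0)=0$.

\section{Definitions and results}

\subsection{Definitions}

\begin{definition}
A locally bounded, upper semicontinuous function $w$ on $\R\times[0,T)$ is a \emph{subsolution} if $\varphi_t+H(\varphi_x)\le0$ at every local maximum point in $Q$ of $w-\varphi$, for all $\varphi\in C^1(Q)$. \emph{Supersolutions} are lower semicontinuous and satisfy the opposite inequality at local minimum points. If $(H_1)$ fails, both are also required to be bounded for bounded times.
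\end{definition}

\begin{definition}[\cite{BSTT}]
A function $u\in L^\infty_{\rm loc}(\R\times[0,T))$ is a \emph{viscosity solution} of $(CP)$ if $u^*$ is a subsolution, $u_*$ is a supersolution, and
\begin{equation}\label{ic}
u^*(\cdot,0)=f,\qquad u_*(\cdot,0)=g .
\end{equation}
Solutions which agree a.e.\ are identified.
\end{definition}

We say that $H$ is \emph{asymptotically affine at $\pm\infty$} if there is $\gamma_\pm\in\R$ such that $H(p)-\gamma_\pm p$ is bounded for $\pm p\ge0$.

\subsection{Main results}
Recall that $(H_1)$ or $(H_2)$ is always assumed.

\begin{theorem}\label{unique}
Let $H\in C(\R)$ and let $u_0$ be regulated.

\noindent$(i)$ If $w$ is a subsolution and $z$ a supersolution with $w(\cdot,0)\le f$ and $z(\cdot,0)\ge g$, then $w\le z$ a.e.\ in $Q$.

\noindent$(ii)$ Problem $(CP)$ has exactly one viscosity solution $u$. If $v$ is the solution with another such initial function $v_0$, then $u-v\le\esssup(u_0-v_0)$ a.e.

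\noindent$(iii)$ The solution is continuous in $Q$ for every such $u_0$ if and only if $H$ is asymptotically affine neither at $+\infty$ nor at $-\infty$.
\end{theorem}

\begin{theorem}\label{bounded}
Let $H\in C(\R)$ be bounded and $u_0\in L^\infty_{\rm loc}(\R)$.

\noindent$(i)$ Problem $(CP)$ has a viscosity solution. If $u_0$ is not a.e.\ continuous, it has infinitely many.

\noindent$(ii)$ If $u_0$ is a.e.\ continuous and $w,z$ are as in Theorem \ref{unique}$(i)$, then $w\le z+\nu(u_0)$ a.e.\ in $Q$. In particular, any two solutions satisfy
\begin{equation}\label{sharp}
\|u-v\|_{L^\infty(Q)}\le\nu(u_0).
\end{equation}

\noindent$(iii)$ If $u_0$ is a.e.\ continuous, $H$ is periodic and not constant, and $T=\infty$, then equality holds in \eqref{sharp} for some pair of solutions.
\end{theorem}

\begin{corollary}\label{criterion}
For $u_0\in L^\infty_{\rm loc}(\R)$ and $T\in(0,\infty]$ the following are equivalent:
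\begin{itemize}
\item[$(a)$] $(CP)$ has a unique solution for every bounded, uniformly continuous $H$;
\item[$(b)$] $(CP)$ has a unique solution for $H(p)=\lambda\sin p$, for every $\lambda>0$;
\item[$(c)$] $u_0$ is a.e.\ continuous and $(L^+-L^-)(l^+-l^-)\ge0$ at every point.
\end{itemize}
\end{corollary}

\begin{remark}
If $l^-(c)<L^-(c)$, replacing $u_0$ on $(c,\infty)$ by a constant strictly between these values violates $(c)$; similarly on the other side. So Theorem \ref{unique} is optimal in the following sense. Regulated functions form the largest class of data which is stable under replacement by constants on half-lines and for which uniqueness holds for all $H\in W^{1,\infty}(\R)$.
\end{remark}

\begin{remark}
Estimate \eqref{sharp} also holds for the singular Neumann problems of \cite{BSTT}, where $H\in W^{1,\infty}(\R)$ and $T<\infty$. At an endpoint with $u_x=\pm\infty$, extend $u_0$ by a constant $M$ of large modulus, so as to create a jump of that sign. Extend $u^*$ by $M-t\sup H$ and $v_*$ by $M-t\inf H$, taking at the endpoint the larger and the smaller value respectively. The boundary conditions make these extensions a subsolution and a supersolution on $\R$, and $\nu_c=0$ at the endpoint. Hence Theorem \ref{bounded}$(ii)$ applies.
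\end{remark}

Every a.e.\ continuous characteristic function satisfies $(c)$. The next result therefore shows that $H$ has to be bounded in $(a)$.

\begin{theorem}\label{counter}
$(i)$ For every $T>0$ there are a Lipschitz continuous $H$ and an a.e.\ continuous function $u_0=\chi_E$ such that $(CP)$ has two distinct solutions.

\noindent$(ii)$ The equation $u_t-\min\{|Du|,1\}=0$ in $\R^2\times(0,1)$ has two distinct viscosity solutions with the same initial function, which is constant on each open quadrant.
\end{theorem}

\section{Comparison and extremal solutions}

We collect the classical facts we need; see \cite{B,CIL,CL,I1}.

\begin{prop}\label{std}
Let $H\in C(\R)$, let $w$ be a subsolution and $z$ a supersolution.

\noindent$(i)$ The maximum of $w-z$ over $[a,b]\times[s,s']$ is attained on the bottom or on a vertical side. Here $w$ and $z$ need only be semicontinuous on the rectangle and satisfy the viscosity inequalities in $(a,b)\times(s,s']$.

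\noindent$(ii)$ If $w$ and $z$ are bounded for bounded times, then for $t\ge s$
$$
w(x,t)-z(x,t)\le\lim_{r\to0^+}\ \sup_{|y-y'|\le r}\,[w(y,s)-z(y',s)].
$$

\noindent$(iii)$ If $H$ is uniformly within $\ep$ of a $C$-Lipschitz function, then
$$
w(x,t)-z(x,t)\le\max_{|y-x|\le Ct}[w(y,0)-z(y,0)]+2\ep t .
$$

\noindent$(iv)$ For bounded, uniformly continuous $\phi$ there is a solution $S\phi$ with initial value $\phi$, which is bounded and uniformly continuous for bounded times. If $\phi$ is $P$-Lipschitz, so is $S\phi(\cdot,t)$, and $|S\phi-\phi|\le t\max_{|p|\le P}|H(p)|$.
\end{prop}

Part $(iii)$ is finite speed of propagation, applied to $w-\ep t$ and $z+\ep t$. Under $(H_1)$ it is available for every $\ep>0$, and by truncation it gives a continuous solution $S\phi$ for every $\phi\in C(\R)$. We also use the stability of sub- and supersolutions under half-relaxed limits.

Choose continuous functions $\phi_n\downarrow f$ and $\psi_n\uparrow g$, bounded and Lipschitz if $u_0$ is bounded. For all $t\ge0$ set
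$$
U=\inf_nS\phi_n,\qquad V=\sup_nS\psi_n .
$$
Then $V\le U$, $U(\cdot,0)=f$ and $V(\cdot,0)=g$. By stability, $U$ and $V^*$ are subsolutions, and $V$ and $U_*$ are supersolutions. By Proposition \ref{std}$(ii)$--$(iii)$, $U$ is the largest subsolution with initial values $\le f$, and $V$ is the smallest supersolution with initial values $\ge g$. In particular every viscosity solution satisfies
\begin{equation}\label{between}
V\le u_*\le u^*\le U .
\end{equation}

\begin{lem}\label{approx}
Let $\tilde U,\tilde V$ correspond to a second initial function $\tilde u_0$.

\noindent$(i)$ $U-\tilde U$ and $V-\tilde V$ do not exceed $\esssup(u_0-\tilde u_0)$.

\noindent$(ii)$ Let $(H_1)$ hold. Given $\ep>0$ and a compact set, there is $R$ such that $|U-\tilde U|\le\ep$ and $|V-\tilde V|\le\ep$ on that set whenever $u_0=\tilde u_0$ in $(-R,R)$.

\noindent$(iii)$ If $(H_2)$ holds, then $U-V\to0$ as $|x|\to\infty$, uniformly for bounded $t$.
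\end{lem}

\begin{proof}
Part $(i)$ follows from extremality. For $(ii)$, apply Proposition \ref{std}$(iii)$ to the approximating continuous solutions.

For $(iii)$, take bounded $P$-Lipschitz functions $\psi\le g$ and $\phi\ge f$ with $\phi-\psi\le\ep$ outside a compact set. Then $U-V\le S\phi-S\psi$. The functions $S\phi$ and $S\psi$ also solve the equation for a uniformly continuous Hamiltonian which equals $H$ on $[-P,P]$. Proposition \ref{std}$(iii)$ then gives $S\phi-S\psi\le2\ep$ for large $|x|$.
\end{proof}

The next lemma says that an upward crossing of an affine solution cannot be created.

\begin{lem}\label{sturm}
Let $\phi$ be bounded and uniformly continuous, let $\ell=\alpha+px-tH(p)$ with $p>0$, and let $w=S\phi-\ell$. If $w(x_1,\tau)<0<w(x_2,\tau)$ for some $x_1<x_2$, then $w(y_1,0)<0<w(y_2,0)$ for some $y_1<y_2$.
\end{lem}

\begin{proof}
Let $\ep=\min_i|w(x_i,\tau)|$. Choose $R$ and $\delta>0$ such that, for times in $[0,\tau]$, we have $w>0$ if $x\le-R$, $w<0$ if $x\ge R$, and $|w(x,t)-w(x,t')|<\ep$ if $|t-t'|\le\delta$.

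Suppose that $w(x_1,t)\le-\ep$ and $w(x_2,t)\ge\ep$ for some $t\le\tau$ and some $x_1<x_2$. Take $x_0\in(x_1,x_2)$ with $w(x_0,t)=0$, and let $t'=(t-\delta)_+$. On the vertical sides of $[-R,x_0]\times[t',t]$ we have $w>-\ep$. By Proposition \ref{std}$(i)$, $w(x_1',t')\le-\ep$ for some $x_1'<x_0$. In the same way $w(x_2',t')\ge\ep$ for some $x_2'>x_0$. Starting from $t=\tau$, finitely many such steps reach $t=0$.
\end{proof}

\section{Regularity for bounded Hamiltonians}

In this section $H$ is bounded, and
$$
k=\inf(-H),\qquad K=\sup(-H),\qquad\kappa=K-k .
$$
For continuous $\phi$, the function $\phi+kt$ is a subsolution and $\phi+Kt$ is a supersolution. By comparison, started at any time, each of $w=S\phi,\,U,\,V$ satisfies
\begin{equation}\label{lip}
k(t-s)\le w(x,t)-w(x,s)\le K(t-s)\qquad(0\le s\le t).
\end{equation}

Narrow peaks move at the lowest possible speed, and narrow wells at the highest:

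\begin{lem}\label{thin}
Let $t\ge0$. There is a function $\omega$, with $\omega(r)\to0$ as $r\to0^+$, such that for $w\in\{U,V\}$ and $y<x<z$
\begin{align}
w(x,t)&\le\max\Big\{\max_{[y,z]}f+kt,\ w(y,t),\ w(z,t)\Big\}+\omega(z-y),\label{peak}\\
w(x,t)&\ge\min\Big\{\min_{[y,z]}g+Kt,\ w(y,t),\ w(z,t)\Big\}-\omega(z-y).\label{well}
\end{align}
\end{lem}

\begin{proof}
First let $w=S\phi$, and let $m$ be the maximum in \eqref{peak} with $\phi$ in place of $f$. For $p\in\R$ put $\theta=-H(p)-k\ge0$. The affine function
$$
\ell(x,s)=m+k(s-t)+\theta s+p(x-y)+|p|(z-y)
$$
solves the equation. By \eqref{lip} it lies above $w$ on the bottom and on the vertical sides of $[y,z]\times[0,t]$. Hence $w(x,t)\le m+\theta t+2|p|(z-y)$. Since $\inf_p\theta=0$, the infimum over $p$ of the last two terms tends to $0$ with $z-y$.

The lower bound is symmetric. Now take $\phi=\phi_n$ or $\phi=\psi_n$ and let $n\to\infty$.
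\end{proof}

We write
$$
U(c^\pm,t)=\limsup_{x\to c^\pm}U(x,t),\qquad V(c^\pm,t)=\liminf_{x\to c^\pm}V(x,t).
$$
These functions of $t$ also satisfy \eqref{lip}.

\begin{lem}\label{nospike}
We have $U^*=U$ and $V_*=V$. Moreover $U(c,t)=\max_\pm U(c^\pm,t)$ and $V(c,t)=\min_\pm V(c^\pm,t)$.
\end{lem}

\begin{proof}
Let $m=\esslimsup_{x\to c}U(x,t)$. Since $U\ge f+kt$ and $f^*=f$, we have $m\ge f(c)+kt$. For $\ep>0$ there are $y<c<z$, arbitrarily close to $c$, with $U(y,t),U(z,t)\le m+\ep$. So \eqref{peak} gives $U(c,t)\le m$. Together with upper semicontinuity and \eqref{lip}, this proves the claims for $U$. The proof for $V$ is symmetric.
\end{proof}

In the rest of the section $u_0$ is a.e.\ continuous. We set
\begin{gather*}
\sigma^\pm(c,t)=L^\pm(c)-l^\pm(c)-\kappa t,\qquad W^\pm(c,t)=U(c^\pm,t)-V(c^\pm,t),\\
X(c,t)=\min\big\{U(c^-,t)-V(c^+,t),\ U(c^+,t)-V(c^-,t)\big\}.
\end{gather*}

\begin{lem}\label{trace}
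Let $w\in\{U,V\}$, $c\in\R$ and $t\ge0$. The following statements hold, as do their analogues to the left of $c$.

\noindent$(i)$ If $\sigma^+(c,t)\ge0$, then
$$
\limsup_{x\to c^+}w(x,t)=L^++kt,\qquad\liminf_{x\to c^+}w(x,t)=l^++Kt .
$$

\noindent$(ii)$ If $\sigma^+(c,t)\le0$, then $\lim_{x\to c^+}w(x,t)$ exists and lies in $[L^++kt,\,l^++Kt]$.

\noindent$(iii)$ $W^+(c,t)\ge\sigma^+(c,t)$. If $(U-V)(\cdot,t)\le m$ a.e.\ in a right neighbourhood of $c$, then $W^+(c,t)\le\max\{m,\sigma^+(c,t)\}$.
\end{lem}

\begin{proof}
Let $\overline w$ and $\underline w$ be the upper and lower limits of $w(x,t)$ as $x\to c^+$. On $\CC$ we have $f+kt\le w\le f+Kt$. Since $\CC$ has full measure,
$$
\overline w\ge L^++kt,\qquad\underline w\le l^++Kt .
$$
In \eqref{peak} take $y,z$ from a sequence along which $w(\cdot,t)\to\underline w$. In \eqref{well} take them from a sequence along which $w(\cdot,t)\to\overline w$. This gives
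$$
\overline w\le\max\{L^++kt,\underline w\},\qquad\underline w\ge\min\{l^++Kt,\overline w\}.
$$
If $\sigma^+\ge0$, these four inequalities yield $(i)$. If $\underline w<\overline w$, they yield $l^++Kt\le\underline w<\overline w\le L^++kt$, that is, $\sigma^+>0$. This proves $(ii)$.

Finally, $W^+=\sigma^+$ in case $(i)$, and $W^+=\lim_{x\to c^+}(U-V)(x,t)\ge0$ in case $(ii)$. This gives $(iii)$.
\end{proof}

The following lemma is our form of the barrier effect (cf.\ \cite[Lemma 5.2]{BSTT}). Its proof shifts one function across the boundary, as in Soner's argument for state constraints \cite{So}. We use an exact symmetry of the equation for the shift, so that no modulus of continuity of $H$ is needed.

\begin{lem}\label{barrier}
Let $a<b$, $s\ge0$ and $m>0$. Suppose that, at time $s$, $U-V\le m$ everywhere in $(a,b)$, and
\begin{gather*}
W^+(a,s)\le m,\qquad\min\{W^+(a,s),X(a,s)\}<m,\\
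W^-(b,s)\le m,\qquad\min\{W^-(b,s),X(b,s)\}<m .
\end{gather*}
Then $U-V\le m$ everywhere in $(a,b)\times[s,s']$, for some $s'>s$.
\end{lem}

\begin{proof}
For $e\in\{a,b\}$ and small $\ep>0$, define $\zeta(e)$ and $e_\ep$ by the first applicable rule:
\begin{itemize}
\item if $U(e^-,s)-V(e^+,s)<m$, let $\zeta(e)=1$ and $e_\ep=e-\ep/2$;
\item if $U(e^+,s)-V(e^-,s)<m$, let $\zeta(e)=-1$ and $e_\ep=e+\ep/2$;
\item otherwise let $\zeta(e)=0$, and let $e_\ep\in(a,b)$ be at distance $\ep$ from $e$.
\end{itemize}
Extend $\zeta$ to an affine function. Put $\xi_\ep(x)=x+\ep\zeta(x)$, $\lambda=1+\ep\zeta'$, and
$$
V_\ep(x,t)=\lambda^{-1}V\big(\xi_\ep(x),\,s+\lambda(t-s)\big).
$$
Then $V_\ep$ is a supersolution for $t>s$. By \eqref{lip}, $V_\ep(x,t)-V(\xi_\ep(x),t)\to0$ locally uniformly as $\ep\to0$. We compare $U$ and $V_\ep$ in $[a_\ep,b_\ep]\times[s,s']$.

Under the first two rules, $e_\ep$ and $\xi_\ep(e_\ep)$ lie on opposite sides of $e$. Under the third, both lie in $(a,b)$. In each case the hypotheses give $\theta>0$ such that
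$$
\limsup_{\ep\to0}\,[U(e_\ep,s)-V(\xi_\ep(e_\ep),s)]\le m-\theta\qquad(e=a,b).
$$
Fix $s'>s$ with $\kappa(s'-s)<\theta$. By \eqref{lip}, $U-V_\ep\le m$ on the vertical sides for small $\ep$.

On the bottom, let $x_\ep\in[a_\ep,b_\ep]$ converge to $x_0$. We claim that
$$
\limsup\,[U(x_\ep,s)-V(\xi_\ep(x_\ep),s)]\le m .
$$
If $x_0\in(a,b)$, this follows from semicontinuity. Let $x_0=a$; the point $b$ is treated in the same way. Under the first rule $\xi_\ep(x_\ep)>a$, so by Lemma \ref{nospike} the upper limit is at most
$$
U(a,s)-V(a^+,s)=\max\{W^+(a,s),\,U(a^-,s)-V(a^+,s)\}\le m .
$$
Under the second rule $x_\ep>a$, and the upper limit is at most $U(a^+,s)-V(a,s)\le m$ for the same reason. Under the third it is at most $W^+(a,s)\le m$.

Proposition \ref{std}$(i)$ now gives $U-V_\ep\le m+o(1)$ in the rectangle. For fixed $t$ we have $V_\ep(\cdot,t)\to V(\cdot,t)$ in $L^1_{\rm loc}$. Hence $(U-V)(\cdot,t)\le m$ a.e.\ in $(a,b)$, for each $t\in[s,s']$.

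By Lemma \ref{trace}$(iii)$, $\sigma^+(a,t)\le\sigma^+(a,s)\le m$, and therefore $W^+(a,t)\le m$. Likewise $W^-(b,t)\le m$. Redefine $U$ and $V$ on the vertical sides of $[a,b]\times[s,s']$ by their one-sided values from inside. By \eqref{lip} they remain semicontinuous, and Proposition \ref{std}$(i)$ gives the pointwise bound.
\end{proof}

\section{Proof of existence}

\begin{lem}\label{exi}
Let $u_0$ be a.e.\ continuous.

\noindent$(i)$ Every measurable $u$ with $V\le u\le U$ satisfies \eqref{ic}.

\noindent$(ii)$ If $U=V$ a.e., then $U$ is the unique viscosity solution.

\noindent$(iii)$ If $H$ is bounded, then $U$ and $V$ are viscosity solutions.
\end{lem}

\begin{proof}
$(i)$ We have $g\le u_*(\cdot,0)\le u^*(\cdot,0)\le f$. So the upper semicontinuous function $u^*(\cdot,0)$ equals $f$ a.e., and hence it is at least $f^*=f$. The same argument applies to $u_*$.

$(ii)$ The function $U^*=V^*$ is a subsolution and $U_*$ is a supersolution. Uniqueness follows from \eqref{between}.

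$(iii)$ This follows from $(i)$ and Lemma \ref{nospike}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}$(i)$]
For every open rectangle $B\subset Q$ with rational vertices and every $j\ge1$, choose two subsets of $B$ of positive measure. On the first we require $U>\esssup_BU-1/j$, and on the second $V<\essinf_BV+1/j$. Arrange all these sets in a sequence, and shrink them so that each has at most one third of the measure of its predecessor. Then remove from each set all the later ones. The resulting sets are disjoint and have positive measure, and their total measure can be made as small as we wish.

For $\theta\in[0,1]$ let $u^\theta=U$ on the sets of the first kind, $u^\theta=V$ on those of the second kind, and $u^\theta=\theta U+(1-\theta)V$ elsewhere. By Lemma \ref{nospike}, $(u^\theta)^*=U^*=U$ and $(u^\theta)_*=V_*=V$. So $u^\theta$ is a viscosity solution.

By \eqref{lip}, $U-V\ge f-g-\kappa t$. If $u_0$ is not a.e.\ continuous, then $U>V$ on a set of positive measure. If the chosen sets have smaller total measure than this set, the solutions $u^\theta$ are distinct.
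\end{proof}

For Theorem \ref{counter} we need a version of Perron's method \cite{I2} which respects essential envelopes.

\begin{lem}\label{perron}
Let $(H_1)$ hold and let $u_0$ be a.e.\ continuous. Let $w$ be bounded and lower semicontinuous in $Q$. If $w^*$ is a subsolution and $w^*(\cdot,0)\le f$, then $(CP)$ has a viscosity solution $u\ge w$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of lower semicontinuous functions $v\le U$ on $Q$ such that $v^*$ is a subsolution. It contains $V$ and $w$. The function $u=\sup\mathcal S$ is lower semicontinuous, and $V\le u\le U$. By \cite{I2}, the upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution, so $u^*$ is one. Since $u\le u_*\le u^*\le U$, we have $(u_*)^*=u^*$ and $u_*\in\mathcal S$. Thus $u_*=u$.

Suppose that $u$ is not a supersolution. The usual local modification (\cite{I2}, \cite[Lemma 4.4]{CIL}) replaces $u$, in a small ball, by the maximum of $u$ and a classical subsolution. It gives a lower semicontinuous $v\ge u$, $v\ne u$, such that $v^*$ is a subsolution with $v^*(\cdot,0)\le f$. Then $v\le U$, so $v\in\mathcal S$, a contradiction. The initial condition follows from Lemma \ref{exi}$(i)$.
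\end{proof}

\section{Proof of uniqueness}

\subsection{Bounded Hamiltonians}

\begin{proof}[Proof of Theorem \ref{bounded}$(ii)$]
We must show that $U-V\le\nu(u_0)$ a.e. We may assume $(H_2)$. Indeed, under $(H_1)$ we can extend $u_0$ by continuity as a constant beyond two distant points of $\CC$. This does not increase $\nu(u_0)$, and Lemma \ref{approx}$(ii)$ applies.

Fix $\mu>\nu(u_0)$ and $h>0$ with $\kappa h<\mu$. At time $0$ we have $U=V$ a.e. It is therefore enough to prove the following.

\smallskip
\noindent\emph{Claim.} If $(U-V)(\cdot,s)\le\mu$ a.e., then $(U-V)(\cdot,t)\le\mu$ a.e.\ for all $t\in[s,s+h]$.
\smallskip

Let
$$
Z=\{c\in\R\,|\,\max\{\sigma^+(c,s),\sigma^-(c,s)\}\ge\mu\}.
$$
If points of $Z$ accumulate at $c$ from the right, then $\sigma^+(c,s)\ge\mu$; similarly from the left. So $Z$ is closed. It is disjoint from $\CC$, and hence null. Fix $x_0\notin Z$, and let $(\alpha,\beta)$ be the component of $\R\setminus Z$ containing $x_0$.

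\smallskip
\noindent\emph{Step 1: there is a finite $a$ with $\alpha\le a<x_0$ such that}
\begin{equation}\label{goodend}
\sigma^+(a,s)<\mu,\qquad\min\{W^+(a,t),X(a,t)\}<\mu\quad\text{for all }t\in[s,s+h].
\end{equation}
If $\alpha=-\infty$, this follows from Lemma \ref{approx}$(iii)$.

Next let $\alpha$ be finite and $\sigma^+(\alpha,s)\ge\mu$. Then $\sigma^+(\alpha,s+h)>0$, so Lemma \ref{trace}$(i)$ gives $U(\alpha^+,s+h)=L^+(\alpha)+k(s+h)$. Choose $a\in\CC\cap(\alpha,x_0)$ close to $\alpha$, with $f(a)$ close to $L^+(\alpha)$, so that
$$
U(a,s+h)-k(s+h)-f(a)<\mu .
$$
By \eqref{lip}, $U(a,t)-kt$ is nondecreasing and $V(a,t)\ge f(a)+kt$. Hence $W^+(a,t)\le(U-V)(a,t)<\mu$ for all $t\le s+h$.

In the remaining case $\sigma^+(\alpha,s)<\mu\le\sigma^-(\alpha,s)$, and we take $a=\alpha$. Let $t\in[s,s+h]$. If $\sigma^+(a,t)\ge0$, then $W^+(a,t)=\sigma^+(a,t)<\mu$. Otherwise, since $\sigma^-(a,t)>0$, Lemma \ref{trace} gives
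\begin{align*}
U(a^-,t)&=L^-+kt,& V(a^+,t)&\ge L^++kt,\\
V(a^-,t)&=l^-+Kt,& U(a^+,t)&\le l^++Kt .
\end{align*}
Therefore $X(a,t)\le\min\{L^--L^+,\,l^+-l^-\}\le\nu(u_0)<\mu$. This proves \eqref{goodend}.

Symmetrically, there is a finite $b$ with $x_0<b\le\beta$ which satisfies \eqref{goodend} with $\sigma^-$ and $W^-$.

\smallskip
\noindent\emph{Step 2: conclusion.} Call a pair $(c,\pm)$ \emph{inner} if $c\in(a,b)$, or if it is $(a,+)$ or $(b,-)$. For inner pairs $\sigma^\pm(c,t)<\mu$ whenever $t\ge s$. So $W^\pm(c,s)\le\mu$ by Lemma \ref{trace}$(iii)$. Fix $m>\mu$. The set
$$
F=\{c\in(a,b)\,|\,(U-V)(c,s)>m\}
$$
is finite, because an accumulation point would give an inner pair with $W^\pm\ge m$.

By \eqref{lip} there is a largest $t_1\in[s,s+h]$ such that $U-V\le m$ in $((a,b)\setminus F)\times[s,t_1]$. Suppose that $t_1<s+h$. By Lemma \ref{trace}$(iii)$, $W^\pm(c,t_1)\le m$ for all inner pairs. Let
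$$
F_1=\{c\in F\,|\,(U-V)(c,t_1)>m\}.
$$
If $c\in F_1$, then by Lemma \ref{nospike} one of the two differences defining $X(c,t_1)$ exceeds $m$. Their sum is $W^+(c,t_1)+W^-(c,t_1)\le2m$. Hence $X(c,t_1)<m$.

Together with Step 1, this shows that Lemma \ref{barrier} applies at time $t_1$ to each of the finitely many components of $(a,b)\setminus F_1$. This contradicts the maximality of $t_1$. Thus $t_1=s+h$. Since $m>\mu$ and $x_0\notin Z$ were arbitrary, the Claim follows.
\end{proof}

\subsection{Arbitrary Hamiltonians}
We begin with data having a single jump.

\begin{lem}\label{riemann}
Suppose that $H$ is not asymptotically affine at $+\infty$. Let $u_0=\alpha$ for $x<0$ and $u_0=\beta$ for $x>0$. Then for all $\tau,R>0$
$$
\limsup_{\delta\to0^+}\ \sup_{|x|\le R}\,[U(x+\delta,\tau)-V(x,\tau)]\le0 .
$$
\end{lem}

\begin{proof}
If $\alpha\ge\beta$, Proposition \ref{std}$(ii)$ gives $U(x+\delta,\tau)\le V(x,\tau)$ for all $\delta>0$. If $\alpha<\beta$, it gives $U(x-\delta,\tau)\le V(x,\tau)$. In that case $U(\cdot,\tau)$ is nondecreasing, and it suffices to show that it is continuous.

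Suppose that $U(\cdot,\tau)$ jumps at $x_0$, and let $m$ lie strictly between its one-sided limits. Take $\phi_n$ equal to $\alpha$ on $(-\infty,-1/n]$, equal to $\beta$ on $[0,\infty)$, and affine in between. Fix $p>0$ and let
$$
\ell(x,t)=m+p(x-x_0)-(t-\tau)H(p).
$$
For $x_1<x_0<x_2$ close to $x_0$, the function $U-\ell$ is negative at $(x_1,\tau)$ and positive at $(x_2,\tau)$. The same holds for $S\phi_n-\ell$ if $n$ is large. By Lemma \ref{sturm} there are $y_1<y_2$ with
$$
\alpha\le\phi_n(y_1)<\ell(y_1,0)<\ell(y_2,0)<\phi_n(y_2)\le\beta .
$$
These inequalities force $y_1<0$ and $y_2>-1/n$. Hence $\ell(0,0)>\alpha$ and $\ell(-1/n,0)<\beta$. Letting $n\to\infty$ we obtain
$$
\alpha\le m-px_0+\tau H(p)\le\beta\qquad\text{for all }p>0 .
$$
So $H$ is asymptotically affine at $+\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Lemmas \ref{exi}$(ii)$ and \ref{approx}$(i)$, parts $(i)$ and $(ii)$ follow once we know that $U=V$ a.e. By Lemma \ref{approx}$(i)$--$(ii)$, we may assume that $u_0$ is the sum of a bounded Lipschitz function and a step function with finitely many jumps $c_1,\dots,c_N$. The same reduction applies to the statement that $U=V$ everywhere in $Q$.

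\smallskip
\noindent\emph{Case 1: $H$ is not asymptotically affine at $+\infty$.} We show that
\begin{equation}\label{oneside}
\limsup_{\delta\to0^+}\ \sup_{x\in\R}\,[U(x+\delta,t)-V(x,t)]\le0\qquad\text{for all }t>0 .
\end{equation}
Since translations are continuous in $L^1_{\rm loc}$, this implies $U=V$ a.e.

Let $R_j$ equal $u_0(c_j^-)$ to the left of $c_j$ and $u_0(c_j^+)$ to the right, and let $U_j,V_j$ be the corresponding extremal functions. Fix $\eta>0$. Choose $r>0$ so that the intervals $J_j=[c_j-2r,c_j+2r]$ are disjoint and $|u_0-R_j|\le\eta$ a.e.\ in a neighbourhood of $J_j$.

The functions $U,V,U_j,V_j$ are continuous at the points of $\partial J_j\times\{0\}$. So, for small $\tau$, we have $U\le V_j+2\eta$ and $V\ge U_j-2\eta$ on $\partial J_j\times[0,\tau]$. Use Proposition \ref{std}$(i)$ to compare $U$ with the continuous solutions decreasing to $U_j$, and $V$ with those increasing to $V_j$. We get
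\begin{equation}\label{local}
U\le U_j+2\eta,\qquad V\ge V_j-2\eta\qquad\text{in }J_j\times[0,\tau].
\end{equation}
Next take bounded Lipschitz functions $\psi\le g$ and $\phi\ge f$ which equal $u_0$ outside the intervals $(c_j-r/2,c_j+r/2)$. By Proposition \ref{std}$(iv)$,
\begin{equation}\label{far}
U\le\phi+Ct,\qquad V\ge\psi-Ct .
\end{equation}
If $|x-c_j|<r$ for some $j$, we use \eqref{local} and Lemma \ref{riemann}. Otherwise we use \eqref{far}. It follows that for every small $\tau>0$ there is $\delta_0>0$ such that
$$
U(x+\delta,\tau)\le V(x,\tau)+5\eta\qquad\text{for all }x\in\R,\ 0<\delta<\delta_0 .
$$
The range of $\delta$ is open, so Proposition \ref{std}$(ii)$ extends this inequality to all times $t\ge\tau$. This proves \eqref{oneside}.

If $H$ is not asymptotically affine at $-\infty$, the reflection $x\mapsto-x$ gives \eqref{oneside} with $\delta\to0^-$, and again $U=V$ a.e.

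\smallskip
In the remaining cases $H$ is asymptotically affine at both ends. Replacing $u(x,t)$ by $u(x+ct,t)$ replaces $H(p)$ by $H(p)-cp$. Taking $c=(\gamma_++\gamma_-)/2$, we may assume that $H(p)-\gamma|p|$ is bounded for some $\gamma\in\R$.

\smallskip
\noindent\emph{Case 2: $\gamma\ne0$.} Replacing, if necessary, $u$ by $-u$ and $H(p)$ by $-H(-p)$, we may assume that $\gamma>0$ and $H(p)\ge\gamma|p|-C$. The function $\min_{|y-x|\le\gamma t}\phi_n(y)+Ct$ solves $z_t+\gamma|z_x|=C$, and so it is a supersolution. Hence $U(x,s)\le f(y)+Cs$ for $|y-x|\le\gamma s$. Since $f_*=g$,
$$
U(x,s)\le g(y)+Cs\qquad\text{for }|y-x|<\gamma s .
$$
By Proposition \ref{std}$(ii)$, $U(x,t+s)\le V(x,t)+Cs$ for all $t\ge0$. Letting $s\to0^+$ in $L^1_{\rm loc}(Q)$ gives $U=V$ a.e.

\smallskip
\noindent\emph{Case 3: $\gamma=0$.} Now $H$ is bounded and $\nu(u_0)=0$, so Theorem \ref{bounded}$(ii)$ applies.

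\smallskip
It remains to prove $(iii)$. If $H$ is asymptotically affine at neither end, both versions of \eqref{oneside} hold. Thus for $t>0$, as $\delta\to0^+$,
$$
U(x,t)\le V(x+\delta,t)+o(1)\le U(x+\delta,t)+o(1)\le V(x,t)+o(1).
$$
So $U=V$ everywhere in $Q$, and this function is continuous.

Conversely, let $|H(p)-\gamma_+p|\le C$ for $p\ge0$, and take $u_0=\chi_{(0,\infty)}$. With $\phi_n$ nondecreasing, $S\phi_n$ is nondecreasing in $x$, so it also solves the equation with $H(p)$ replaced by $H(0)+\gamma_+p$ for $p<0$. Then \eqref{lip}, in the moving frame, gives $|U(x+\gamma_+t,t)-f(x)|\le Ct$. So the jump persists as long as $2Ct<1$. The case of $-\infty$ is symmetric.
\end{proof}

\section{Proof of nonuniqueness}

\begin{proof}[Proof of Theorem \ref{bounded}$(iii)$]
By Lemma \ref{exi}$(iii)$, it suffices to show that $\|U-V\|_{L^\infty(Q)}\ge\nu_c$ whenever $\nu_c>0$. By translation and reflection, we may assume that $c=0$ and $l^-<l^+\le L^+<L^-$. Then $f(0)=L^-$ and $g(0)=l^-$. Define $t>0$ by
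$$
2\kappa t=(L^--l^-)+(L^+-l^+).
$$
Let $A<\min\{l^+,L^--\kappa t\}$, and choose $\delta>0$ with $f>A$ on $[0,\delta]$. By periodicity there are arbitrarily large $P$ with $H(-P)=-K$. For such $P$ the function $\ell(x,s)=A-Px+Ks$ solves the equation. If $P$ is large, then $\ell\le f+ks\le S\phi_n$ on the bottom and on the vertical sides of $[0,\delta]\times[0,t]$. Hence $U\ge\ell$ in this rectangle, and
$$
\liminf_{x\to0^+}U(x,t)\ge\min\{l^++Kt,\ L^-+kt\}.
$$
Symmetrically, using large $P$ with $H(P)=-k$,
$$
\limsup_{x\to0^+}V(x,t)\le\max\{L^++kt,\ l^-+Kt\}.
$$
The difference of the two right-hand sides is
$$
\min\big\{l^+-l^-,\ L^--L^+,\ \kappa t-(L^+-l^+),\ (L^--l^-)-\kappa t\big\}.
$$
The last two entries both equal the mean of the first two, so this minimum is $\nu_c$. By \eqref{lip} the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
The inequality in $(c)$ says that $\nu(u_0)=0$. So $(c)$ implies $(a)$ by Theorem \ref{bounded}$(i)$--$(ii)$, and $(a)$ clearly implies $(b)$. If $(c)$ fails, then so does $(b)$, by Theorem \ref{bounded}$(i)$ or $(iii)$. Indeed, multiplying $H$ by $\lambda$ only rescales time, so for large $\lambda$ the two solutions in $(iii)$ differ before time $T$.
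\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}$(i)$]
We construct a Hamiltonian under which high and low values spread on alternating scales.

\smallskip
\noindent\emph{Step 1: the data.} Let $\theta=\min\{T,1/10\}$, $P_0=0$, $P_1=1$, $P_2=2$ and $A_1=A_2=\{0\}$. For $n\ge3$ let $d_n=2^{-n}\theta/P_{n-1}$. Let $A_n$ be a finite subset of
$$
N_{n-2}=\{x\,|\,\dist(x,A_{n-2})\le1/P_{n-2}\}
$$
such that every point of $N_{n-2}$ is within $d_n$ of $A_n$. Then put $P_n=2P_{n-1}+n\,\#A_n$.

The compact sets $B_n=\{x\,|\,\dist(x,A_n)\le2/P_n\}$ satisfy $B_n\subset B_{n-2}$ and $|B_n|\le4/n$ for $n\ge3$. Hence
$$
\Gamma=\bigcap_{j\ge1}B_{2j-1}\ \cup\ \bigcap_{j\ge1}B_{2j}
$$
is a nonempty compact null set. Let
$$
E=\{x\notin\Gamma\,|\,\sin(1/\dist(x,\Gamma))>0\},\qquad u_0=\chi_E .
$$
Then $u_0$ is continuous outside the union of $\Gamma$ and a countable set. In every neighbourhood of a point of $\Gamma$, the function $\dist(\cdot,\Gamma)$ takes all small positive values. Thus $f=1$ and $g=0$ on $\Gamma$.

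Let $H$ be even, with $H(0)=0$ and $H'=(-1)^n$ in $(P_{n-1},P_n)$. Then $H$ is $1$-Lipschitz, and
\begin{equation}\label{alt}
(-1)^{n+1}H(p)\le2P_{n-1}-|p|\qquad\text{for }|p|\le P_n,\ n\ge1 .
\end{equation}

\smallskip
\noindent\emph{Step 2: subsolutions.} Put $t_1=t_2=T$, and
$$
t_n=\sum_{j\ge0}d_{n+2j}\quad(n\ge3),\qquad h_n=1-\sum_{j\ge1}2P_{n+2j-1}\,d_{n+2j}\quad(n\ge1).
$$
Then $t_3,t_4\le\theta/4$ and $1-\theta/2\le h_n\le1$. For $t\ge t_{n+2}$, writing $s=t-t_{n+2}$, let
$$
w_n(x,t)=\Big[h_n-2P_{n-1}s-P_n\big(\dist(x,A_n)-s\big)_+\Big]_+ .
$$
The expression in square brackets is $P_n$-Lipschitz in $x$. It is the maximum of finitely many Hopf--Lax solutions of $z_t+2P_{n-1}-|z_x|=0$. By \eqref{alt} and $H(0)=0$, the function $w_n$ is a subsolution for the Hamiltonian $(-1)^{n+1}H$.

For $n\ge3$ we have $w_n(\cdot,t_n)=h_n-2P_{n-1}d_n=h_{n-2}$ on $N_{n-2}$. On the other hand, $w_{n-2}(\cdot,t_n)$ is at most $h_{n-2}$ and vanishes outside $N_{n-2}$. So
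$$
w_{n-2}(\cdot,t_n)\le w_n(\cdot,t_n).
$$
Define $w=w_n$ for $t\in[t_{n+2},t_n)$ and $n$ odd. Define $\tilde w$ in the same way with $n$ even. Then $w$ is lower semicontinuous, and $w^*=w_n$ for $t\in(t_{n+2},t_n]$, $t<T$. The subsolution inequality extends to the final time of each strip, so $w^*$ is a subsolution for $H$. Likewise $\tilde w^*$ is a subsolution for $-H$.

For $n\ge3$ and $t\le t_n$, the support of $w_n(\cdot,t)$ lies within distance $d_n+1/P_n$ of $B_n$. Hence $w^*(\cdot,0)\le\chi_\Gamma\le f$ and $\tilde w^*(\cdot,0)\le\chi_\Gamma\le(1-u_0)^*$.

\smallskip
\noindent\emph{Step 3: two solutions.} By Lemma \ref{perron}, problem $(CP)$ has a solution $u\ge w$. By the same lemma, the problem with Hamiltonian $-H$ and initial function $1-u_0$ has a solution $\tilde u\ge\tilde w$. Since $H$ is even, $v=1-\tilde u$ solves $(CP)$. For $|x|<\theta/4$ and $\theta/2<t<\theta$, both $w$ and $\tilde w$ are at least $1-\theta/2-2\theta\ge3/4$. So $u-v\ge1/2$ there.
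\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}$(ii)$]
Let $D_2=(-\infty,0]^2$ and $D_1=[0,\infty)^2\setminus\{0\}$, and let $D_0$ be the union of the other two open quadrants. Let $u_0=j$ on $D_j$. For $\theta\in\{0,1\}$ and $0<t<1$ put
$$
u^\theta(x,t)=\begin{cases}
2&\text{if }x\in D_2\\
1+\theta\,(t-|x|)_+&\text{if }x\in D_1\\
\max\{0,\,t-|x_1|,\,t-|x_2|\}&\text{if }x\in D_0 .
\end{cases}
$$
The upper envelope is $u^\theta$ itself. The lower envelope equals $t$ for $x\in\partial D_0$, and $u^\theta$ elsewhere. Condition \eqref{ic} is clear.

Inside each quadrant $u^\theta$ is a maximum of classical solutions, and hence a subsolution. Its subgradients $(\varphi_t,D\varphi)$ are convex combinations of vectors with $|D\varphi|=\varphi_t$. So $\varphi_t\ge|D\varphi|$, and $u^\theta$ is a supersolution there.

Now let $x\in\partial D_0$. A test function from below has $\varphi_t=1\ge\min\{|D\varphi|,1\}$. A test function from above has $\varphi_t=0$, unless $\theta=1$, $x\in D_1$ and $t\ge|x|$. In that case, if $t=|x|$ there is no such test function. If $t>|x|$, then $\varphi_t=1$ and the derivative of $\varphi$ along the axis has modulus $1$. In all cases $\varphi_t\le\min\{|D\varphi|,1\}$.

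So $u^0$ and $u^1$ are viscosity solutions, and they differ on an open set.
\end{proof}

\end{document}
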